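\documentclass[leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\sMod}{\mathtt{sMod}}
\newcommand{\Mix}{\mathtt{Mix}}
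\newcommand{\UHom}{\underline{\mathrm{Hom}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}

\begin{document}
\title{Existence of fiber functors over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Deligne's criteria for the existence of fiber functors and of super fiber functors to all noetherian base rings which are flat over $\BZ$, the second one provided that $2$ is invertible. Over Dedekind rings we remove this proviso by enlarging the category of super modules.
\end{abstract}

\section{Introduction}

Over a base ring, the Tannakian formalism usually starts from a given group scheme or a given fiber functor. This is so for the reconstruction theorems of \cite{SR,Wed04,DH} and for the theory of filtered and normed fiber functors in \cite{Zie24,Wed23,Zie22}. Here we treat the prior question, called the description problem in \cite{Wed04}: Which tensor categories admit a fiber functor? Over a field of characteristic zero it is answered by two theorems of Deligne \cite{Del90,Del02}. Both are false over fields of positive characteristic. We show that they nevertheless hold in mixed characteristic.

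Let $R$ be a noetherian ring. By a pre-Tannakian category over $R$ we mean a flat family $\CA$ of pre-Tannakian categories $\CA(\Fp)$ over the residue fields of $R$ which has enough dualizable objects (Definition \ref{PreTann}). The basic example is the category of finitely generated representations of a flat affine group scheme with enough dualizable representations in the sense of \cite{Zie24}. Besides modules and super modules, we use a third target for fiber functors, the category of \emph{mixed} modules (Construction \ref{MixDef}). It is a form of the category of super modules over $\BZ[\sqrt2]$ whose fiber in characteristic $2$ is the category $\Ver_4^+$.

\begin{theorem}[see Theorem \ref{MainThm} and Subsection \ref{Consequences}] \label{IntroThm}
Let $R$ be a noetherian ring which is flat over $\BZ$ and has connected spectrum, and let $\CA$ be a pre-Tannakian category over $R$.
\begin{enumerate}[(i)]
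\item $\CA$ has a fiber functor over a faithfully flat $R$-algebra if and only if for every dualizable $X\in\CA$ the antisymmetrizer of $X^{\otimes n}$ vanishes for some $n$.
\item If $2\in R^\times$, then $\CA$ has a super fiber functor over a faithfully flat supercommutative $R$-algebra if and only if some fiber of $\CA$ has moderate growth.
\item If $R$ is a Dedekind ring, then $\CA$ has a mixed fiber functor over a faithfully flat $R$-algebra if and only if some fiber of $\CA$ has moderate growth.
\end{enumerate}
\end{theorem}

In case (i), it follows that $\CA$ is the category of finitely presented sheaves on an affine gerbe over $R$ (Corollary \ref{Gerbe}). Part (ii) is false over $\BZ[\sqrt2]$ (Remark \ref{Sharp}). Behind the theorem is a specialization principle which holds in every characteristic:

\begin{theorem}[see Subsection \ref{SpecSec}] \label{IntroSpec}
Let $\CA$ be a pre-Tannakian category over any noetherian ring and let $\Fq\subset\Fp$ be primes.
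\begin{enumerate}[(i)]
\item If $\CA(\Fq)$ is Tannakian, then so is $\CA(\Fp)$.
\item If $\CA(\Fq)$ is super Tannakian, then $\CA(\Fp)$ is super Tannakian if $2\notin\Fp$, and it has an exact tensor functor to $\Ver_4^+$ over an extension of $k(\Fp)$ if $2\in\Fp$.
\item The conclusion of (ii) holds whenever $\CA(\Fp)$ has moderate growth and $k(\Fq)$ has characteristic zero.
\end{enumerate}
\end{theorem}

Thus in odd characteristic, a category of moderate growth which lifts to characteristic zero is super Tannakian.

For $\mathbb{Q}$-algebras, the description problem for ordinary fiber functors was solved by Sch\"appi in \cite{Sch18}, for a class of categories which is wider than ours. Over fields of characteristic $p$, criteria involving Frobenius functors were given by Coulembier \cite{Cou20} and by Coulembier, Etingof and Ostrik \cite{CEO}. Theorem \ref{IntroThm} needs no condition of this kind. Benson, Etingof and Ostrik conjectured in \cite{BEO} that every category of moderate growth over an algebraically closed field of characteristic $p$ maps to $\Ver_{p^\infty}$. This was proved for Frobenius exact categories in \cite{CEO} and for finite categories in \cite{CF,OAI}. For liftable categories, Theorem \ref{IntroSpec} (iii) gives a sharper conclusion, and its proof uses none of these results. Mixed modules were introduced by Venkatesh \cite{Ven} and studied by Etingof and Hu \cite{EH}.

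The main step of the proof is a valuative criterion (Theorem \ref{Valuative}), which finds compatible lattices in the values of a generic fiber functor. As in \cite{Zie22}, they are the unit balls of norms over a large valued field. At first we only obtain norms which are multiplicative on pure tensors. We then adjoin approximate ratios of vectors to the field, using a variant of the Gauss norm, until these norms become tensor product norms. To pass from valuation rings to $R$, we show that symmetric powers in $\CA$ are flat. This makes the splitting algebras of \cite{Del90,Del02} available.

\section{Preliminaries}

\subsection{Tensor Categories}

Tensor categories and tensor functors are symmetric monoidal, and we write $\sigma$ for the symmetry. Apart from categories of modules and of ind-objects, our categories are essentially small. A \emph{rigid exact tensor category} is a rigid tensor category with an exact structure for which the functors $X\otimes-$ and the duality are exact.

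For an additive tensor category $\CC$, we let $\CC^s$ be the category of $\BZ/2$-graded objects $X_0\oplus\Pi X_1$ with the Koszul sign rule. We write $\sMod(S)$ for the category of super modules over a supercommutative ring $S$. A tensor functor $\CC\to\sMod(S)$ extends to $\CC^s$ by sending $\Pi$ to the odd line. On super vector spaces, we denote by $e$ the projection to the odd part and by $\tau$ the flip $x\otimes y\mapsto y\otimes x$ without sign. Thus
\begin{equation} \label{Flip}
\sigma=\tau\circ(1-2e\otimes e).
\end{equation}

\begin{construction}[{\cite{Ven,EH}}] \label{MixDef}
Let $S$ be a commutative ring with a chosen square root $\sqrt2$ of $2$. A \emph{mixed module} is an $S$-module with an endomorphism $d$ satisfying $d^2=\sqrt2\,d$. On a tensor product we let $d$ act by $d\otimes1+1\otimes d-\sqrt2\,d\otimes d$, and we set $\sigma(x\otimes y)=y\otimes x-dy\otimes dx$. These are the formulas satisfied by $d=\sqrt2\,e$ on super vector spaces, so they define a tensor category $\Mix(S)$. If $2\in S^\times$, it is equal to $\sMod(S)$. If $S$ is a field of characteristic $2$, its finite-dimensional objects form the category $\Ver_4^+$.
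\end{construction}

A \emph{fiber functor} (resp.\ \emph{super fiber functor}, resp.\ \emph{mixed fiber functor}) on an $R$-linear abelian tensor category over an $R$-algebra $S$ is an exact faithful $R$-linear tensor functor to $\Mod(S)$ (resp.\ $\sMod(S)$, resp.\ $\Mix(S)$).

A \emph{pre-Tannakian category} $\CC$ over a field $k$ is a rigid $k$-linear abelian tensor category with $\End(\one)=k$ whose objects have finite length. It is \emph{(super) Tannakian} if it has a (super) fiber functor over an extension field. It has \emph{moderate growth} if $\len(X^{\otimes n})$ grows at most exponentially for each $X$. We use the following standard facts from \cite[\S2]{Del90}: The tensor product of $\CC$ is exact and $\one$ is simple. For a field extension $k'/k$, every right exact $k$-linear tensor functor $F$ from $\CC$ to $\Mod(k')$, $\sMod(k')$ or $\Mix(k')$ is exact and faithful, and
\begin{equation} \label{LinDisj}
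k'\otimes_k\Hom(X,Y)\to\Hom(F(X),F(Y)) \text{ is injective.}
\end{equation}

\begin{theorem}[Deligne] \label{Deligne}
Let $\CC$ be a pre-Tannakian category over a field of characteristic zero.
\begin{enumerate}[(i)]
\item If every object has a vanishing exterior power, then $\CC$ is Tannakian.
\item If $\CC$ has moderate growth, then $\CC$ is super Tannakian.
\end{enumerate}
\end{theorem}
Part (i) is \cite[7.1]{Del90}. Over an algebraically closed field, (ii) follows from \cite[0.5 and 2.1]{Del02}. In general, moderate growth implies that each object is killed by a Schur functor, and this property passes to the extension of scalars from \cite[\S5]{Del14}.

\subsection{Pre-Tannakian Categories over a Ring}

Let $R$ be a noetherian ring and $\CA$ an $R$-linear abelian tensor category with right exact tensor product. We call $M\in\Ind\CA$ \emph{flat} if $-\otimes_RM$ is exact on $R$-modules. For a prime $\Fp$, the \emph{fiber} $\CA(\Fp)$ has as objects the objects of $\CA$ killed by $\Fp$ and as morphisms $\Hom(M,N)\otimes_Rk(\Fp)$. Its ind-objects are the $k(\Fp)$-linear objects of $\Ind\CA$.

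\begin{definition} \label{PreTann}
The category $\CA$ is \emph{pre-Tannakian over $R$} if the following hold:
\begin{enumerate}[(i)]
\item All objects are noetherian and all $R$-modules $\Hom(M,N)$ are finitely generated.
\item The object $\one$ is flat and every object is a quotient of a dualizable one.
\item For each prime $\Fp$, the fiber $\CA(\Fp)$ is pre-Tannakian over $k(\Fp)$.
\end{enumerate}
\end{definition}

We fix such a category and write $\CA^\circ$ for its full subcategory of dualizable objects. The conditions pass to $\CA^s$, to localizations of $R$ (localize the Hom modules) and to quotients $R/J$ (take the objects killed by $J$).

If $M$ is simple, then $\End(M)$ is a division ring finite over $R$, and so $M$ is killed by a maximal ideal. Every nonzero object has a simple quotient. Hence \emph{Nakayama's lemma} holds: If $M=\Fm M$ for all maximal ideals $\Fm$, then $M=0$.

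\subsection{Flatness}

The following lemmas are the usual ones from commutative algebra, compare \cite{AZ}.

\begin{lemma} \label{LocalCrit}
Assume that $R$ is local with maximal ideal $\Fm$. Let $M=Y/N$ with $Y\in\CA$ flat.
\begin{enumerate}[(i)]
\item $M$ is flat if and only if $N\cap\Fm Y=\Fm N$.
\item For an $\Fm$-primary ideal $J$ we have $\len(M/JM)\leq\len(M/\Fm M)\len(R/J)$. Equality holds if and only if $M/JM$ is flat over $R/J$, and this holds if and only if $N\cap\Fm Y\subset\Fm N+JY$.
\item If $M/\Fm^nM$ is flat over $R/\Fm^n$ for all $n$, then $M$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The condition says that $\Tor_1^R(R/\Fm,M)=0$. Assume that it holds and that $M$ is not flat. An ideal $\Fp$ which is maximal with $T=\Tor_1^R(R/\Fp,M)\neq0$ is prime and different from $\Fm$. Any $x\in\Fm\setminus\Fp$ is then surjective on $T$, which contradicts Nakayama's lemma.

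(ii) By right exactness, $\len(Q\otimes_RM)\leq\len(M/\Fm M)\len(Q)$ for every module $Q$ of finite length. Equality holds if $JQ=0$ and $M/JM$ is flat over $R/J$. If it holds for $Q=R/J$, then $\Fm/J\otimes_RM\to M/JM$ is injective, so $\Tor_1^{R/J}(R/\Fm,M/JM)=0$. This vanishing is equivalent both to flatness and to the stated inclusion.

(iii) By (ii), the subobject $T=(N\cap\Fm Y)/\Fm N$ of $P=Y/\Fm N$ lies in every $\Fm^nP$. It is killed by $\Fm$. Choose $P'\subset P$ maximal with $P'\cap T=0$. For $x\in\Fm$ and large $n$, the kernel and the image of $x^n$ on the noetherian object $P/P'$ intersect trivially. The kernel contains $T$, so the image is zero. Hence $\Fm^nP\subset P'$ for large $n$, and $T=0$.
\end{proof}

\begin{lemma} \label{Fiberwise}
Let $(T_i)_{i\geq0}$ be an $R$-linear homological $\delta$-functor between $R$-linear Grothendieck categories which commutes with filtered colimits. If the $T_i$ with $i\geq1$ vanish on $k(\Fp)$-linear objects for all $\Fp$, then they vanish.
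\end{lemma}
\begin{proof}
Otherwise choose an ideal $\Fp$ which is maximal among those killing an object $N$ with $T_i(N)\neq0$ for some $i\geq1$. It is prime. The kernel and the cokernel of $N\to N\otimes_Rk(\Fp)$ are filtered unions of objects killed by larger ideals. So the long exact sequences give $T_i(N)=0$, a contradiction.
\end{proof}

\begin{lemma} \label{FlatDual}
\begin{enumerate}[(i)]
\item If $M\in\Ind\CA$ is flat, then $M\otimes-$ is exact.
\item $M\in\CA$ is dualizable if and only if it is flat, and $\CA^\circ$ is a rigid exact tensor category.
\item An exact $R$-linear tensor functor from $\CA^\circ$ to $\Mod(S)$, $\sMod(S)$ or $\Mix(S)$ extends to a cocontinuous tensor functor on $\Ind\CA$.
\end{enumerate}
\end{lemma}
\begin{proof}
For dualizable $X$ the functor $X\otimes-$ is exact, so $X$ is flat. For (i), resolve $M$ by a complex $P_\bullet$ of direct sums of dualizable objects. This remains a resolution on each fiber, where the tensor product is exact. Now apply Lemma \ref{Fiberwise} to $H_i(P_\bullet\otimes-)$.

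(ii) Let $M$ be flat. The map $\UHom(Z,\one)\otimes M\to\UHom(Z,M)$ is an isomorphism for $Z\in\CA^\circ$. By (i) both sides are left exact in $Z$. So it is an isomorphism for $Z=M$, and $M$ is dualizable. In particular $\CA^\circ$ is closed under extensions and kernels of epimorphisms. The dual of a short exact sequence in $\CA^\circ$ is left exact and is exact on each fiber. By Nakayama's lemma it is exact.

(iii) By (ii), $\Ind\CA$ is the Gabriel--Quillen completion of $\CA^\circ$, and this is its universal property, see \cite[Subsections 2.1 and 2.2]{Zie24}.
\end{proof}

\section{Norms} \label{Norms}

Let $\CC$ be a tensor category and $\CE$ a class of morphisms which is stable under tensoring with identities. Let $L$ be a field and $E$ a lax symmetric monoidal functor from $\CC$ to finite-dimensional $L$-vector spaces. We assume that $E(\one)=L$ and that the maps $E(X)\otimes E(Y)\to E(X\otimes Y)$ are injective. We write them as $u\otimes v\mapsto uv$. For $u,v\in E(X)$ we put $u\wedge v=uv-vu=(1-\sigma)(uv)$. Let $\Gamma$ be a totally ordered abelian group, written multiplicatively.

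\begin{definition} \label{NormDef}
A \emph{norm} on $E$ is a family of maps $|\cdot|\colon E(X)\to\Gamma\cup\{0\}$ such that:
\begin{enumerate}[(i)]
\item $|u|=0$ if and only if $u=0$, and $|u+v|\leq\max(|u|,|v|)$.
\item $|E(f)u|\leq|u|$ for all morphisms $f$, with equality for $f\in\CE$.
\item $|uv|=|u||v|$.
\end{enumerate}
\end{definition}

On $E(\one)=L$ a norm is a valuation. By (ii), permutations of tensor factors are isometries.

\subsection{Gauss Norms}

The next result constructs the Gauss norm of a disc whose center is the ratio of two vectors, although no such ratio exists.

\begin{proposition} \label{Gauss}
Consider a norm on $E$. Let $v,w\in E(X)$ with $v\neq0$, and let $r\in\Gamma$ satisfy $|v\wedge w|\leq r|v|$. For an indeterminate $s$, the norm extends to a $\Gamma$-valued norm on $E\otimes_LL(s)$ with $|sv-w|=r$.
\end{proposition}
\begin{proof}
Put $\ell=sv-w\in E(X)[s]$. For $P\in E(Y)[s]$ of degree $\leq n$ with $s^n$-coefficient $u$, the polynomial
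\[
\rho_nP=Pv^n-u\ell^n\in E(Y\otimes X^{\otimes n})[s]
\]
has degree $\leq n-1$. For all $Y$ at once we define $N_0=|\cdot|$ and
\begin{equation} \label{Recursion}
N_n(P)=|v|^{-n}\max\bigl(|u|r^n,\;N_{n-1}(\rho_nP)\bigr).
\end{equation}
The map $\rho_n$ is additive, natural in $Y$, and commutes with left multiplication by constants $c\in E(Z)$. So by induction $N_n$ is ultrametric, satisfies Definition \ref{NormDef} (ii), and satisfies $N_n(cP)=|c|N_n(P)$. Permuting factors gives $N_n(Pc)=N_n(P)|c|$. If $u=0$, it follows that $N_n(P)=N_{n-1}(P)$. Thus we obtain a single function $N$ extending $|\cdot|$, and
\begin{equation} \label{Leading}
N(P)\geq|u|r^n/|v|^n.
\end{equation}
In particular $N(P)\neq0$ for $P\neq0$.

We show by induction on $n$ that
\begin{equation} \label{TimesEll}
N(P\ell)\leq rN(P)\quad\text{for }\deg P\leq n.
\end{equation}
By definition $|v|^{n+1}N(P\ell)$ is the maximum of $|u||v|r^{n+1}$ and $N(P\ell v^{n+1}-uv\ell^{n+1})$. The first term is at most $r|v|^{n+1}N(P)$ by \eqref{Leading}. In the second we move the first factor $X$ past the next $n$ factors. This gives
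\[
Pv^n\ell v-u\ell^nv\ell=(\rho_nP)\ell v+u\ell^n(v\wedge w),
\]
since $\ell v-v\ell=v\wedge w$. Here $\rho_0P=0$. By the induction hypothesis, the two summands have $N$ at most $r|v|N(\rho_nP)$ and $|u|r^n\cdot r|v|$ respectively. Both are at most $r|v|^{n+1}N(P)$. This proves \eqref{TimesEll}, and together with \eqref{Leading} it gives $N(\ell)=r$.

It remains to prove $N(PQ)=N(P)N(Q)$ for nonzero $P$ and $Q$. We may multiply $P$ and $Q$ by powers of $v$. Unwinding \eqref{Recursion}, we may then write $P=\sum_iP_i$, where $P_i$ arises by a permutation of factors from $u_i\ell^i$ for a constant $u_i$, and where $N(P)=\max_i|u_i|r^i$. Write $Q=\sum_jQ_j$ with constants $u'_j$ in the same way. By \eqref{TimesEll} we have $N(P_iQ_j)\leq|u_i||u'_j|r^{i+j}\leq N(P)N(Q)$.

Let $a$ and $b$ be the largest indices at which the two maxima are attained. The terms with $i>a$ or $j>b$ satisfy $N(P_iQ_j)<N(P)N(Q)$. The sum of the other terms has degree $a+b$, and its leading coefficient is a permutation of $u_av^au'_bv^b$. By \eqref{Leading}, its value under $N$ is at least $N(P)N(Q)$. Hence $N$ is multiplicative. We extend it to $E\otimes_LL(s)$ by $N(P/c)=N(P)/N(c)$.
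\end{proof}

\subsection{Saturated Norms}

\begin{definition}
A norm is \emph{saturated} if $|L^\times|=\Gamma$ and if for all $X$ and $v,w\in E(X)$ with $v\neq0$ there exists $s\in L$ with $|w-sv||v|\leq|v\wedge w|$.
\end{definition}

\begin{lemma} \label{Saturate}
Every norm on $E$ extends to a saturated norm on $E\otimes_LL'$ for some field $L'\supset L$.
\end{lemma}
\begin{proof}
If $v\wedge w=0$, then $w\in Lv$. Otherwise Proposition \ref{Gauss} with $r=|v\wedge w|/|v|$ provides the element $s$ in an extension. For $X=\one$, $v=1$ and $w=0$, it provides a scalar of any given norm. By transfinite induction we find $L_1\supset L$ in which all the required elements for data defined over $L$ exist. We repeat this to get $L_1\subset L_2\subset\cdots$ and take the union.
\end{proof}

We call $v_1,\dots,v_n$ \emph{orthonormal} if $|\sum_ic_iv_i|=\max_i|c_i|$ for all $c_i\in L$.

\begin{proposition} \label{Ortho}
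For a saturated norm the following hold:
\begin{enumerate}[(i)]
\item Every subspace $W\subset E(X)$ has an orthonormal basis.
\item If $v_1,\dots,v_n\in E(X)$ are orthonormal and $u_1,\dots,u_n\in E(Y)$, then $|\sum_iv_iu_i|=\max_i|u_i|$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We use induction on $\dim W$, for all $X$ at once. Choose $v\in W$ with $|v|=1$. The map $w\mapsto v\wedge w$ on $W$ has kernel $Lv$. So its image has an orthonormal basis $(v\wedge w_i)_i$. After changing $w_i$ by a multiple of $v$ we have $|w_i|\leq1$. For $z=cv+\sum_ic_iw_i$ we get $\max_i|c_i|=|v\wedge z|\leq|z|$, and hence also $|c|\leq|z|$. So $v$ and the $w_i$ form an orthonormal basis.

(ii) We use induction on $n$, for all $Y$ at once. We may assume that $\max_i|u_i|=|u_1|=1$. Suppose that $z=\sum_iv_iu_i$ has norm $<1$. Then so does
\[
(\id\otimes(1-\sigma))(zu_1)=\sum_{i\geq2}v_i(u_i\wedge u_1).
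\]
By induction $|u_i\wedge u_1|<1$ for $i\geq2$, so there are $s_i\in L$ with $|u_i-s_iu_1|<1$. It follows that $(v_1+\sum_{i\geq2}s_iv_i)u_1$ has norm $<1$. This contradicts Definition \ref{NormDef} (iii).
\end{proof}

\section{Integral Models}

\subsection{A Valuative Criterion}

Let $\CT$ be a rigid exact tensor category, $L$ a field and $\omega\colon\CT\to\sMod(L)$ an exact tensor functor. Let $O\subset L$ be a discrete valuation ring with uniformizer $\pi$. We denote by $H(X,Y)$ the $O$-span of the maps $\omega(f)$ for $f\colon X\to Y$.

\begin{definition}
An \emph{integral model} of $\omega$ consists of a valuation ring $V$ of a field $L'\supset L$ which dominates $O$, together with free $V$-lattices $F(X)\subset\omega(X)\otimes_LL'$ such that:
\begin{enumerate}[(i)]
\item The lattices are preserved by morphisms, and $X\mapsto F(X)$ is exact.
\item $F(\one)=V$ and $F(X\otimes Y)=F(X)\otimes_VF(Y)$.
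\end{enumerate}
\end{definition}

\begin{remark} \label{ModelMix}
The lattices are not required to be graded. After a finite extension of $L'$ we may assume that $\sqrt2\in V$. Both $\sigma$ and $\tau$ preserve $F(X)\otimes F(X)$. By \eqref{Flip} so does $2e\otimes e$, and hence $\sqrt2\,e$ preserves $F(X)$. Thus $F$ is a tensor functor to $\Mix(V)$. It takes values in $\sMod(V)$ if $2\in O^\times$, and in $\Mod(V)$ if all $\omega(X)$ are even.
\end{remark}

\begin{theorem} \label{Valuative}
The functor $\omega$ has an integral model if and only if $\omega(i)-\pi f$ is injective for every admissible monomorphism $i\colon X\to Z$ and every $f\in H(X,Z)$.
\end{theorem}

The condition is necessary, since $F(i)$ is split injective and $\pi$ lies in the maximal ideal of $V$. We now assume the condition and construct a model in three steps. The condition passes to $\CT^s$, and we replace $\CT$ by $\CT^s$.

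\subsubsection*{Construction of a norm}

Let $E(X)=\omega(X)_0$ be the even part and $\CE$ the class of admissible monomorphisms.

\begin{lemma} \label{FirstNorm}
For some $\Gamma$, there is a norm on $E$ with $|c|\leq1$ for all $c\in O$ and $|\pi|<1$.
\end{lemma}
\begin{proof}
For $v\in E(X)$ and $w\in E(Y)$, we write $v\preceq w$ if $\omega(i)v=fw$ for an admissible monomorphism $i\colon X\to Z$ and some $f\in H(Y,Z)$.

This relation is transitive. Indeed, write $f=\sum_{k=1}^nc_k\omega(f_k)$, and suppose that $w\preceq u$ by means of $\omega(j)w=gu$. Pushing out $j^{\oplus n}$ along $(f_k)\colon Y^n\to Z$ gives an admissible monomorphism $j'$ and morphisms $f'_k$ with $j'f_k=f'_kj$. Then $\omega(j'i)v=\sum_kc_k\omega(f'_k)gu$.

The vector $(v,w)\in E(X\oplus Y)$ is a least upper bound $v\vee w$ of $v$ and $w$. Products of vectors respect $\preceq$ and distribute over $\vee$. So the equivalence classes of nonzero vectors form a commutative monoid. Let $\Lambda$ be its group of fractions, and put $a/c\leq b/c$ if $ax\preceq bx$ for some nonzero vector $x$. This makes $\Lambda$ a lattice-ordered group, in which $a/c\vee b/c=(a\vee b)/c$.

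For $c\in O$ we have $c\preceq1$. If $\pi=1$ in $\Lambda$, then $x\preceq\pi x$ for some $x\neq0$. This means $(\omega(i)-\pi f)x=0$ for some $i$ and $f$, which is excluded. By a theorem of Lorenzen and Clifford \cite{Lor,Cli}, every abelian lattice-ordered group embeds into a product of totally ordered groups, compatibly with $\vee$. So there is a $\vee$-preserving homomorphism $\Lambda\to\Gamma$ to a totally ordered group which does not kill $\pi$. We let $|v|$ be the image of $v\neq0$. We have $v+w\preceq v\vee w$ and $\omega(f)v\preceq v$, and $v\preceq\omega(i)v$ for $i\in\CE$. Hence this is a norm.
\end{proof}

\subsubsection*{The parity operator}

By Lemma \ref{Saturate}, after enlarging $L$ we may assume that this norm is saturated. Let $\varepsilon$ be the standard basis vector of $\omega(\Pi)$. For odd $\theta\in\omega(X)$ we put $|\theta|=|\theta\varepsilon|$. Since $\Pi\otimes\Pi\cong\one$, the properties in Definition \ref{NormDef} hold for all homogeneous vectors. Proposition \ref{Ortho} holds with $E(X)$ and $E(Y)$ replaced by $\omega(X)_i$ and $\omega(Y)_j$ for any parities $i$ and $j$.

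\begin{lemma} \label{Slice}
Let $g\colon\omega(X)_i\to\omega(X')_{i'}$ be linear and let $z\in\omega(X)_i\otimes\omega(Y)_j$ have norm $1$. Then there exists $w\in\omega(X)_i$ with $|w|=1$ and $|g(w)|\leq|(g\otimes1)z|$.
\end{lemma}
\begin{proof}
Write $z=\sum_kw_ky_k$ for an orthonormal basis $(y_k)$ of $\omega(Y)_j$. By Proposition \ref{Ortho}, $\max_k|w_k|=1$ and $\max_k|g(w_k)|=|(g\otimes1)z|$.
\end{proof}

\begin{lemma} \label{OneOne}
Let $u\in\omega(X)_0$ and $\theta\in\omega(X)_1$ have norm $1$. Then $a=\theta u+u\theta$ satisfies $|2|\leq|a|^2$.
\end{lemma}
\begin{proof}
We may assume that $|a|<1$. In $\omega(X^{\otimes4})$ we have $\sigma_{23}(aa)=\theta\theta uu+\theta uu\theta-u\theta\theta u+uu\theta\theta$. Therefore
\[
(1+\sigma_{12})\sigma_{23}(aa)-aa=2(uu\theta\theta-a\theta u).
\]
The left side has norm $\leq|a|^2$ and the right side has norm $|2|$.
\end{proof}

We call a homogeneous linear map $g\colon\omega(X)\to\omega(X')$ a \emph{contraction} if $|(g\otimes1)z|\leq|z|$ for all $Y$ and all homogeneous $z\in\omega(X\otimes Y)$. Examples are the maps $\omega(f)$, left multiplication by a homogeneous vector of norm $1$, and right multiplication by an even vector of norm $1$.

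\begin{proposition} \label{Parity}
For homogeneous $z\in\omega(X\otimes Y)$ we have $|2|\,|(e\otimes1)z|^2\leq|z|^2$. The flip $\tau\colon\omega(X\otimes Y)\to\omega(Y\otimes X)$ is a contraction.
\end{proposition}
\begin{proof}
We first construct an object $Z$, an even vector $y\in\omega(Z)$ of norm $1$ and an even contraction $q\colon\omega(X)\to\omega(X\otimes Z)$ which kills $\omega(X)_0$ and satisfies
\begin{equation} \label{Elim}
q(w)-wy\in\omega(X)_0\otimes\omega(Z)\quad\text{for all }w.
\end{equation}
Start with $Z=\one$, $y=1$ and $q=\id$. If $q$ does not kill $\omega(X)_0$, choose an even $v$ such that $c=q(v)$ has norm $1$. By \eqref{Elim} we have $c\in\omega(X)_0\otimes\omega(Z)$. Replace $Z$, $y$ and $q$ by $Z\otimes X\otimes Z$, $yc$ and $w\mapsto q(w)c-cq(w)$. This is again a contraction satisfying \eqref{Elim}, and it has a larger kernel. So the process stops.

Put $z_1=(e\otimes1)z$. For the inequality we may assume that $|z_1|=1$ and $|z|<1$. Since $(q\otimes1)z_1=(q\otimes1)z$, Lemma \ref{Slice} gives an odd $\theta\in\omega(X)$ with $|\theta|=1$ and $|q(\theta)|\leq|z|$. Then $z'=q(\theta)-\theta y$ has norm $1$ and lies in $\omega(X)_0\otimes\omega(Z)_1$. The contraction $g(w)=(1+\sigma)(\theta w)$ kills $\theta$. So $(g\otimes1)z'=(g\otimes1)q(\theta)$ has norm $\leq|z|$. By Lemma \ref{Slice} again, there is an even $u\in\omega(X)$ with $|u|=1$ and $|\theta u+u\theta|\leq|z|$. Now Lemma \ref{OneOne} gives $|2|\leq|z|^2$.

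For homogeneous $z\in\omega(X\otimes Y\otimes Y')$, we apply the inequality to the first factor and then to the second one. This gives $|2(e\otimes e\otimes1)z|\leq|z|$. Hence $\tau=\sigma\circ(1-2e\otimes e)$ is a contraction.
\end{proof}

\subsubsection*{Construction of the lattices}

\begin{proof}[Proof of Theorem \ref{Valuative}]
Let $\CT'$ be the category with the same objects as $\CT$ whose morphisms are the even contractions. It is monoidal and contains all $\omega(f)$. By Proposition \ref{Parity}, we can make it a tensor category with symmetry $\tau$. Let $\CE'$ consist of the maps $\omega(i)$ for $i\in\CE$. For an indeterminate $t$ put
\[
E'(X)=\bigl(\omega(X)_0\otimes L(t^2)\bigr)\oplus\bigl(\omega(X)_1\otimes tL(t^2)\bigr)\subset\omega(X)\otimes L(t).
\]
This is a tensor functor $\CT'\to\Mod(L(t^2))$, and $E'\otimes L(t)=\omega\otimes L(t)$ as monoidal functors. A polynomial $\sum_ku_kt^k$ in $E'(X)$ has homogeneous coefficients, and we give it the norm $\max_k|u_k|$. This is multiplicative by the usual proof of Gauss's lemma. So it extends to a norm on $E'$.

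By Lemma \ref{Saturate} we can saturate this norm over a field $L'\supset L(t^2)$. The valuation ring $V$ of $L'$ dominates $O$. Let $F(X)$ be the unit ball of $E'(X)\otimes L'$. By Proposition \ref{Ortho}, these are free lattices with $F(X\otimes Y)=F(X)\otimes F(Y)$. They are preserved by morphisms, and so $F(X^*)=F(X)^*$.

Let $0\to X\to Y\to Z\to0$ be exact. Since morphisms in $\CE'$ are isometric, the maps $F(X)\to F(Y)$ and $F(Z)^*\to F(Y)^*$ are injective with torsion-free, hence free, cokernels. As $\omega$ is exact, it follows that $F$ is exact. Finally we extend $V$ to $L'(t)$ and extend scalars.
\end{proof}

\subsection{Specialization} \label{SpecSec}

Let $\CA$ be a pre-Tannakian category over a noetherian ring $R$.

\begin{proposition} \label{ModelExists}
Let $\Fq$ be a prime, $\omega$ a super fiber functor on $\CA(\Fq)$ over a field, and $O$ a discrete valuation ring with $R/\Fq\subset O\subset k(\Fq)$. Then the induced functor on $\CA^\circ$ has an integral model.
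\end{proposition}
\begin{proof}
Put $K=k(\Fq)$ and write $X_K$ for the image of $X$ in $\CA(\Fq)$. By Theorem \ref{Valuative}, we need to show that $g=i-\pi f\colon X_K\to Z_K$ is a monomorphism if $i$ is an admissible monomorphism and $f\in\Hom(X,Z)\otimes_RO$.

Suppose not. Then $g$ kills a nonzero morphism $Y_K\to X_K$ with $Y\in\CA^\circ$. After tensoring $X$ and $Z$ with $Y^*$ we may assume that $Y=\one$. Dualizing and clearing denominators, we get a morphism $\lambda\colon X^*\to\one/\Fq\one$ which is nonzero in $\CA(\Fq)$ and satisfies $\lambda i^*=\pi\lambda f^*$ there.

Put $\one_O=O\otimes_R\one\subset K\otimes_R\one$, and let $J\subset\one_O$ be the image of $O\otimes_RX^*$ under $\lambda$. Since $i^*$ is an epimorphism, $J=\pi J$. Since $\one_K$ is simple, the cokernel of $\lambda$ is killed by some $a\in R\setminus\Fq$. Hence $a\one_O\subset J\subset\pi^n\one_O$ for all $n$. As $\one$ is flat, $\pi$ is injective on $\one_O$, and so $\one_O=\pi\one_O$. But $O/\pi$ is an extension of a residue field $k(\Fp)$ of $R$, and $k(\Fp)\otimes_R\one\neq0$.
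\end{proof}

\begin{lemma} \label{Generize}
If $\Fq\subset\Fp$ and $\CA(\Fp)$ has moderate growth, then so does $\CA(\Fq)$.
\end{lemma}
\begin{proof}
Using a saturated chain of primes, we may assume that $R$ is a local domain of dimension one with $\Fq=0$ and maximal ideal $\Fp$. Let $0\neq x\in\Fp$ and $Y\in\CA^\circ$. A composition series of $Y$ in $\CA(\Fq)$ induces a filtration of $Y$ with nonzero torsion-free quotients. By Nakayama's lemma it stays strict modulo $x$. So the length of $Y$ in $\CA(\Fq)$ is at most $\len(Y/xY)\leq\len(R/x)\len(Y/\Fp Y)$. Now take $Y=X^{\otimes n}$ for $X\in\CA^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroSpec}]
For (i) and (ii) we may assume $\Fq\neq\Fp$. By \cite[Tag 00PH]{Stacks} there is a discrete valuation ring $O$ of $k(\Fq)$ dominating $(R/\Fq)_\Fp$. Proposition \ref{ModelExists}, Remark \ref{ModelMix} and Lemma \ref{FlatDual} give a right exact tensor functor $\CA\to\Mix(V)$. It takes values in $\Mod(V)$ in case (i) and in $\sMod(V)$ if $2\notin\Fp$. Passing to the residue field of $V$ gives a right exact tensor functor on $\CA(\Fp)$, which is automatically exact and faithful. Part (iii) follows from (ii), Lemma \ref{Generize} and Theorem \ref{Deligne}.
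\end{proof}

\section{Fiber Functors}

\subsection{Existence}

\begin{theorem} \label{MainThm}
Let $R$ be a noetherian ring. Assume that for every maximal ideal $\Fm$ of residue characteristic $2$ or $3$, the ring $R_\Fm$ is flat over $\BZ$ or has reduced completion. Let $\CA$ be pre-Tannakian over $R$.
\begin{enumerate}[(i)]
\item If $\CA(\Fq)$ is Tannakian for all minimal primes $\Fq$, then $\CA$ has a fiber functor over a faithfully flat $R$-algebra.
\item If $2\in R^\times$ and $\CA(\Fq)$ is super Tannakian for all minimal primes $\Fq$, then $\CA$ has a super fiber functor over a faithfully flat supercommutative $R$-algebra.
\item If $R$ is a Dedekind ring and the generic fiber of $\CA$ is super Tannakian, then $\CA$ has a mixed fiber functor over a faithfully flat $R$-algebra.
\end{enumerate}
\end{theorem}

We begin with (iii), and then treat (i) and (ii) together.

\subsubsection*{The case of a Dedekind ring}

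\begin{proof}[Proof of Theorem \ref{MainThm} (iii)]
We may assume that $R$ is not a field. Let $\omega$ be a super fiber functor on the generic fiber. For each maximal ideal $\Fp$ choose an integral model $(V_\Fp,F_\Fp)$ for $O=R_\Fp$ with $\sqrt2\in V_\Fp$. The ring $S=\prod_\Fp V_\Fp$ is torsion-free and $\Fp S\neq S$ for all $\Fp$, so it is faithfully flat. The modules $F(X)=\prod_\Fp F_\Fp(X)$ are free of finite rank and define an exact tensor functor $\CA^\circ\to\Mix(S)$. We extend it to $\CA$ by Lemma \ref{FlatDual}.

Every monomorphism in $\CA$ has the form $N'/N\to Y/N$ with $N\subset N'\subset Y$ and $Y\in\CA^\circ$. Here $N$ and $N'$ are torsion-free, hence in $\CA^\circ$. Since $\omega$ is exact, $F(N')\to F(Y)$ is injective, and so $F$ is exact. It is faithful because every simple object lies in a closed fiber, on which the reduction of some $F_\Fp$ is faithful.
\end{proof}

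\subsubsection*{Flatness of symmetric powers}

Put $\CB=\CA$ in case (i) and $\CB=\CA^s$ in case (ii). By Theorem \ref{IntroSpec}, we can choose for every prime $\Fp$ a fiber functor (resp.\ super fiber functor) $\omega_\Fp$ on $\CB(\Fp)$ over a field $k_\Fp$. For $M\in\Ind\CB$ we abbreviate $\omega_\Fp(k(\Fp)\otimes_RM)$ to $\omega_\Fp(M)$. We write $\Sym^nX$ for the coinvariants of the symmetric group on $X^{\otimes n}$.

\begin{proposition} \label{SymFlat}
For $X\in\CB^\circ$ and $n\geq0$, the object $M=\Sym^nX$ is flat.
\end{proposition}
\begin{proof}
We may assume that $R$ is local with maximal ideal $\Fm$ and residue field $k$.

First let $6\in R^\times$. We argue as in Drinfeld's Koszul deformation principle \cite{Dri}. For $j\leq3$ the antisymmetric tensors $\Lambda^jX$ form a direct summand of $X^{\otimes j}$. For $n\geq2$ consider the complex
\[
\Sym^{n-3}X\otimes\Lambda^3X\to\Sym^{n-2}X\otimes\Lambda^2X\to\Sym^{n-1}X\otimes X,
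\]
with $\Sym^{-1}X=0$. Let $Y$ be its last term and $N$ the image of its last map. Then $M=Y/N$, and $Y$ is flat by induction. The functor $\omega_\Fm$ turns the complex into a part of the Koszul complex of a free supercommutative algebra. So it is exact in the middle modulo $\Fm$. This gives $N\cap\Fm Y=\Fm N$, and Lemma \ref{LocalCrit} (i) applies.

From now on we assume that the completion $\hat R$ is reduced or flat over $\BZ$. Write $M=Y/N$ with $Y=X^{\otimes n}$. We call an $\Fm$-primary ideal $J$ \emph{good} if $M/JM$ is flat over $R/J$. Any $\Fm$-primary ideal containing a good ideal is good. Good ideals are closed under finite intersections, by Lemma \ref{LocalCrit} (ii) and the inequality
\[
\len(M/(J\cap J')M)\geq\len(M/JM)+\len(M/J'M)-\len(M/(J+J')M).
\]
So there is a smallest good ideal $I_j\supset\Fm^j$, and $I_{j+1}+\Fm^j=I_j$. The ideal $I=\varprojlim I_j/\Fm^j$ of $\hat R$ satisfies $I+\Fm^j\hat R=I_j\hat R$, and $I\subset J\hat R$ for all good $J$. By Lemma \ref{LocalCrit} (iii) it suffices to show that $I=0$.

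\emph{Step 1.} Let $\Fq$ be a minimal prime and $O$ a discrete valuation ring of $k(\Fq)$ dominating $R/\Fq$. We show that the preimage $J_j\subset R$ of $\pi^jO$ is good for all $j\geq1$.

Proposition \ref{ModelExists} gives a right exact tensor functor $F$ from $\CB$ to $\Mod(V)$ (resp.\ $\sMod(V)$). The module $F(M)=\Sym^nF(X)$ is free, where in case (ii) we use that $2$ is invertible.

The ideal $J_1=\Fm$ is good, and $\Fm J_j\subset J_{j+1}$. Assume that $J_j$ is good, so that $N\cap\Fm Y=\Fm N+(N\cap J_jY)$. Choose generators $x_1,\dots,x_r$ of $J_j$ such that $x_1,\dots,x_s$ give a $k$-basis of $J_j/J_{j+1}$ and the others lie in $J_{j+1}$. Choose $U\in\CB^\circ$ and $h_i\colon U\to Y$ such that $\sum_ix_ih_i$ has image $N\cap J_jY$. The induced maps $g_i\colon U\to M$ satisfy $\sum_ix_ig_i=0$. Since $F(M)$ is torsion-free, we get
\[
\sum_i(x_i/\pi^j)F(g_i)=0.
\]
In the residue field of $V$, the coefficients with $i\leq s$ are linearly independent over $k$, and the others vanish. By \eqref{LinDisj}, $g_i$ is zero in $\CB(\Fm)$ for $i\leq s$, that is, $h_i(U)\subset N+\Fm Y$. Hence $N\cap J_jY\subset\Fm N+J_{j+1}Y$, and $J_{j+1}$ is good.

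\emph{Step 2.} The ideal $I$ is nilpotent. This is clear if $\dim R=0$. Otherwise let $\mathfrak Q$ be a minimal prime of $\hat R$ and $O'$ a discrete valuation ring of $k(\mathfrak Q)$ dominating $\hat R/\mathfrak Q$. The prime $\Fq=\mathfrak Q\cap R$ is minimal, and $O=O'\cap k(\Fq)$ is as in Step 1. So $I$ maps into $\bigcap_j\pi^jO'=0$, and $I\subset\mathfrak Q$. If $\hat R$ is reduced, we are done.

\emph{Step 3.} Let $\hat R$ be flat over $\BZ$ and put $a=n!$. For a good ideal $J$, we claim that $J'=\{x\in J\mid ax\in J^2\}$ is good. Since $a\cdot\id_M$ factors through $Y$, all objects $\Tor_1^R(-,M)$ are killed by $a$. Hence so is the kernel of $J/J^2\otimes_RM\to M/J^2M$. As $M/JM$ is flat over $R/J$, this kernel lies in $J'/J^2\otimes_RM$. Therefore
\[
0\to J/J'\otimes_RM\to M/J'M\to M/JM\to0
\]
is exact. The outer terms have lengths $\len(M/\Fm M)\len(J/J')$ and $\len(M/\Fm M)\len(R/J)$. So the claim follows from Lemma \ref{LocalCrit} (ii).

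For $J=I_j$ we obtain $aI\subset I_j^2\hat R\subset I^2+\Fm^j\hat R$. Thus $aI\subset I^2$, and $a^jI\subset I^{j+1}=0$ for large $j$. Hence $I=0$.
\end{proof}

\subsubsection*{Splitting algebras}

The algebras used here are those of \cite[\S7]{Del90} and \cite[\S2]{Del02}, see also \cite{Sch18,Cou20}. We may assume that $\Spec(R)$ is connected.

\begin{lemma} \label{Rank}
For $X\in\CB^\circ$, the dimension $(m|n)$ of $\omega_\Fp(X)$ does not depend on $\Fp$.
\end{lemma}
\begin{proof}
It does not depend on the choice of $\omega_\Fp$. Indeed, let $A$ be the commutative algebra in $\Ind\CB(\Fp)$ which classifies isomorphisms $X\cong\one^m\oplus\Pi^n$, with $n=0$ in case (i). The functor $\omega_\Fp$ is faithful and commutes with the formation of $A$. So the dimension is $(m|n)$ if and only if $A\neq0$. An integral model now shows that the dimensions at $\Fp$ and at any minimal prime contained in $\Fp$ agree.
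\end{proof}

\begin{definition}
A \emph{cover} is a flat commutative algebra $B$ in $\Ind\CB$ with $\omega_\Fp(B)\neq0$ for all $\Fp$.
\end{definition}

By Lemma \ref{FlatDual} (i), arbitrary tensor products of covers are covers, and $B\otimes-$ is exact for a cover $B$. It is also faithful, as one sees by applying the $\omega_\Fp$ to simple objects. We note that for a commutative graded algebra $A=\bigoplus_{j\geq0}A_j$ and $\delta\colon\one\to A_r$ with $r>0$ we have
\begin{equation} \label{Colim}
A/(\delta-1)=\bigoplus_{0\leq j<r}\colim\bigl(A_j\xrightarrow{\delta}A_{j+r}\xrightarrow{\delta}\cdots\bigr).
\end{equation}

\begin{lemma} \label{Covers}
\begin{enumerate}[(i)]
\item Every epimorphism $U\to\one$ with $U\in\CB^\circ$ splits over some cover.
\item Every $X\in\CB^\circ$ becomes isomorphic to $\one^m\oplus\Pi^n$ over some cover.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\delta\colon\one\to U^*$ be the dual morphism. The algebra $B=\Sym(U^*)/(\delta-1)$ classifies splittings. It is flat by \eqref{Colim} and Proposition \ref{SymFlat}. Since the epimorphism splits after applying $\omega_\Fp$, we have $\omega_\Fp(B)\neq0$.

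(ii) Let $(m|n)$ be as in Lemma \ref{Rank}. Put $B_0=\one$ and $X_0=X$. Suppose that $X_j$ is a direct summand of the $B_j$-module $B_j\otimes X$. Put $Y_j=X_j$ for $j<m$ and $Y_j=\Pi X_j$ for $m\leq j<m+n$, and let
\[
B_{j+1}=\Sym_{B_j}(Y_j\oplus Y_j^*)/(\delta-1),
\]
where $\delta$ is the coevaluation. This algebra classifies pairs of morphisms $\one\to Y_j\to\one$ whose composite is the identity. So over $B_{j+1}$ the module $X_j$ is the direct sum of $\one$ (resp.\ $\Pi$) and a module $X_{j+1}$.

The graded pieces of the symmetric algebra are direct summands of the objects $B_j\otimes\Sym^a(Y\oplus Y^*)$ with $Y=X$ (resp.\ $Y=\Pi X$). By induction, \eqref{Colim} and Proposition \ref{SymFlat} show that $B=B_{m+n}$ is flat. A homogeneous basis of $\omega_\Fp(X)$ defines successive homomorphisms $\omega_\Fp(B_j)\to k_\Fp$. So $B$ is a cover.

It remains to show that $X'=X_{m+n}$ is zero. The $\omega_\Fp(B)$-module $\omega_\Fp(X')$ is a complement to a free summand of rank $(m|n)$ in a free module of the same rank, so it vanishes. Thus $k(\Fp)\otimes_RX'=0$. Since $X'$ is flat, $X'/\Fp X'=0$ for all $\Fp$. As $R$ has a finite filtration with quotients of the form $R/\Fp$, we get $X'=0$.
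\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} (i) and (ii)]
Let $B$ be the tensor product of all the covers from Lemma \ref{Covers}. Then $B$ (resp.\ $B\oplus\Pi B$) is a finitely presented generator of the category of $B$-modules in $\Ind\CB$. It is also projective. Indeed, for an epimorphism $N\to B$ of $B$-modules there is a morphism $U\to N\times_B\one$ with $U\in\CB^\circ$ such that $U\to\one$ is an epimorphism. A splitting of the latter over $B$ gives a section of $N\to B$.

Put $\Phi=\Hom(\one,-)$ (resp.\ $\Phi=\Hom(\one\oplus\Pi,-)$) and $S=\Phi(B)$. It follows that $\Phi$ is a tensor equivalence from $B$-modules to $\Mod(S)$ (resp.\ $\sMod(S)$). Since $B$ is a cover, the tensor functor $F(M)=\Phi(B\otimes M)$ is exact and faithful. For an $R$-module $Q$ we have $F(Q\otimes_R\one)=Q\otimes_RS$. Since $\one$ is flat with nonzero fibers, $S$ is faithfully flat over $R$.
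\end{proof}

\subsection{Consequences} \label{Consequences}

\begin{proof}[Proof of Theorem \ref{IntroThm}]
The condition in (i) is necessary because a fiber functor is faithful and sends dualizable objects to finitely generated projective modules. A super or mixed fiber functor over a faithfully flat algebra induces one over a field on each fiber. This bounds $\len(X^{\otimes n})$ exponentially, so the conditions in (ii) and (iii) are necessary.

Conversely, since $R$ is flat over $\BZ$, its minimal primes have residue characteristic zero. So (i) follows from Theorems \ref{Deligne} (i) and \ref{MainThm} (i). By Lemma \ref{Generize}, Theorem \ref{Deligne} (ii) and Theorem \ref{IntroSpec} (ii), the set of primes at which $\CA$ has moderate growth is stable under generization and specialization. If it is nonempty, it is therefore all of $\Spec(R)$. Now (ii) and (iii) follow from Theorems \ref{Deligne} (ii) and \ref{MainThm}.
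\end{proof}

\begin{corollary} \label{Gerbe}
In the situation of Theorem \ref{MainThm} (i), $\Ind\CA$ is the category of quasi-coherent sheaves on an fpqc gerbe over $R$ whose automorphism groups are flat and affine.
\end{corollary}
\begin{proof}
Let $F$ be a fiber functor over a faithfully flat algebra $S$, and let $\Spec(H)$ be the scheme of tensor isomorphisms between its two pullbacks to $S\otimes_RS$. By the recognition theorem \cite[Theorem 1.6]{Sch14}, $(S,H)$ is a flat Hopf algebroid and $\Ind\CA$ is the category of quasi-coherent sheaves on the associated stack. It suffices to show that $H$ is faithfully flat over $S\otimes_RS$. This holds over each $k(\Fp)$, since $\CA(\Fp)$ is Tannakian \cite[1.12]{Del90}. Both algebras are flat over $R$, so the claim follows from Lemma \ref{Fiberwise} applied to $\Tor_i^{S\otimes_RS}(H,-)$.
\end{proof}

\begin{remark} \label{Sharp}
\begin{enumerate}[(i)]
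\item The assumption $2\in R^\times$ in Theorem \ref{IntroThm} (ii) cannot be omitted. The finitely generated objects of $\Mix(\BZ[\sqrt2])$ form a pre-Tannakian category whose fibers have moderate growth. One of these fibers is $\Ver_4^+$ over $\mathbb F_2$. For its object $P=\mathbb F_2[d]/(d^2)$, the image of $1-\sigma$ on $P\otimes P$ has length $2$. A super fiber functor over a field would send $P$ to an even space of dimension $2$, on whose square $1-\sigma$ has rank $1$.
\item Some assumption on $R$ is needed in Theorem \ref{MainThm}. Let $R=\mathbb F_2[\epsilon]/(\epsilon^2)$. On finitely generated $\BZ$-graded $R$-modules, put $\sigma(x\otimes y)=(1+\epsilon)^{\deg x\deg y}\,y\otimes x$. The only fiber of this category is Tannakian. It has no fiber functor, since $\sigma$ is the identity on the square of any invertible module.
\item When $2$ is not invertible and odd objects occur, we obtain a faithfully flat algebra only over Dedekind rings. Over other rings, Proposition \ref{ModelExists} and Theorem \ref{IntroSpec} still apply, but we do not know whether Theorem \ref{IntroThm} (iii) holds.
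\end{enumerate}
\end{remark}

\end{document}
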